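\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\HH{{\mathcal H}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\A{{\mathbb A}}
\def\B{{\mathbb B}}
\def\DD{{\mathbb D}}
\def\F{{\mathbb F}}
\def\J{{\mathbb J}}
\def\K{{\mathbb K}}
\def\E{{\mathsf E}}
\def\f{{\mathsf f}}
\def\h{{\mathsf h}}
\def\dom{{\mathfrak D}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\adj}{adj}

\title[Gyroscopic stabilization of waves]{Gyroscopic stabilization of waves\\ with indefinite damping}
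\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the wave equation
$$u_{tt}-\Delta u+q(x)u+a(x)u_t+Gu_t=0$$
on a smooth bounded domain, with a bounded damping coefficient $a$ of arbitrary sign, can be made exponentially stable by a bounded skew-adjoint operator $G$, that is, by a force doing no work. In dimension at least two, and with positive potential energy, this is possible exactly when $a$ has positive mean. Neither a geometric control condition nor a smallness assumption is needed. For a string, a second integral condition appears. The case of an indefinite potential energy is also settled, yielding a converse of the Kelvin-Tait-Chetaev theorem. Finally, the best decay rate attainable at high frequencies is shown to be the mean of $a$.
\end{abstract}

\maketitle

\section{Preamble: Gyroscopic Stabilization}

\noindent
The small oscillations of a mechanical system with $n$ degrees of freedom obey the equation
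\begin{equation}
\label{ODE}
\ddot x+(D+G)\dot x+Kx=0,
\end{equation}
where the damping $D$ and the stiffness $K$ are real symmetric matrices, with $K$ invertible, while the gyroscopic matrix $G$ is real and skew-symmetric. The force $G\dot x$ does no work, but it does affect stability. If $\kappa$ is the number of negative eigenvalues of $K$, the classical results of Kelvin, Tait and Chetaev \cite{CHE} read as follows:
\begin{itemize}
\item[$\diamond$] If $\kappa$ is odd, the system is unstable for all $D$ and $G$.
\item[$\diamond$] If $D>0$ and $\kappa=0$, it is exponentially stable for every $G$.
\item[$\diamond$] If $D>0$ and $\kappa>0$, it is unstable for every $G$.
\end{itemize}
Dry friction and other sources of self-excitation lead to an \emph{indefinite} matrix $D$. The gyroscopic stabilization problem then asks for which $D$ and $K$ there is a $G$ making \eqref{ODE} exponentially stable.

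For $K>0$, the problem has been studied by Kliem and M\"uller \cite{KM}, Kliem and Pommer \cite{KP}, and Damm and Homeyer \cite{DH,HOM}. The conditions
\begin{equation}
\label{twotraces}
\tr D>0\qquad\text{and}\qquad \tr K^{-1}D>0
\end{equation}
are necessary, and their sufficiency for all $n$ has been proved very recently by Hao~\cite{HAO}. For first-order systems a single trace is enough \cite{CDI,DF}. For $\kappa>0$, Udwadia \cite{UDW} showed that a gyroscopically stabilized system can generically be made exponentially stable by a suitably designed indefinite damping. We know of no criterion for a prescribed $D$ in this case.

\section{Introduction}

\subsection{The model}
This paper deals with the same problem for a continuous medium. On a bounded domain $\Omega\subset\R^d$ with $C^\infty$ boundary, consider
\begin{equation}
\label{wave}
u_{tt}-\Delta u+qu+au_t+Gu_t=0,\qquad u|_{\partial\Omega}=0,
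\end{equation}
where $q\in C^\infty(\overline\Omega)$ and $a\in L^\infty(\Omega)$ are real, and $G$ is a bounded skew-adjoint operator on the real space $L^2(\Omega)$.

When $G=0$, exponential stability is a demanding property. For $a\geq0$, it essentially requires every ray to meet the damped region \cite{BLR,RT}. If $a$ changes sign, decay is known for small dampings under further positivity conditions, mainly in one dimension \cite{BR,CFNS,FZ}, whereas large dampings produce growing solutions \cite{FRE}. When $G\neq0$, infinite-dimensional versions of the Kelvin-Tait-Chetaev theorem are available for coercive damping (see e.g.\ \cite{CLW}).

\subsection{A general discussion}
Our starting point is the work of Conti, Liverani and Pata \cite{CLP1}. They proved that an antidissipative Moore-Gibson-Thompson equation is stabilized by a heat equation, as soon as the coupling between the two is strong enough. The coupling cancels in the basic identity, which involves a quasienergy of no definite sign. It reappears in the derivative of an auxiliary functional, and the sum of the two functionals decays. Their earlier example of two oscillators, one damped and one antidamped \cite{CLP2}, is \eqref{ODE} with $n=2$ and $K=I$.

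In \eqref{wave}, infinitely many damped and antidamped modes are present at once, and the coupling is ours to choose. So the question is:

\smallskip
\begin{center}
\emph{For which $a$ and $q$ does some $G$ make \eqref{wave} exponentially stable?}
\end{center}
\smallskip

\noindent
To the best of our knowledge, this has been open even for $q=0$ and $a\geq 0$. It cannot be answered by letting $n\to\infty$ in \eqref{twotraces}, since that criterion bounds neither the size of $G$ nor the decay rate independently of $n$.

\subsection{The results}
We call \eqref{wave} \emph{stabilizable} if such a $G$ exists. If zero is a Dirichlet eigenvalue of $-\Delta+q$, there are nontrivial stationary solutions for every $G$. So we exclude this case, and we denote by $\kappa$ the number of negative eigenvalues, counted with multiplicity.

\begin{theorem}
\label{ThmWAVE}
The following hold.
\begin{itemize}
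\item[(a)] If $d\geq2$ and $\kappa=0$, then \eqref{wave} is stabilizable if and only if $\int_\Omega a\,dx>0$.
\item[(b)] If $d\geq2$ and $\kappa>0$, then \eqref{wave} is stabilizable if and only if $\int_\Omega a\,dx>0$, $\kappa$ is even, and some $\phi\in H^1_0(\Omega)$ satisfies
$$\int_\Omega\big(|\nabla\phi|^2+q\phi^2\big)dx<0\qquad\text{and}\qquad\int_\Omega a\phi^2dx<0.$$
\item[(c)] If $\Omega=(0,1)$ and $q=0$, then \eqref{wave} is stabilizable if and only if
$$\int_0^1a(x)\,dx>0\qquad\text{and}\qquad\int_0^1a(x)\,x(1-x)\,dx>0.$$
\end{itemize}
\end{theorem}

For instance, when $q=0$, a damping on an arbitrary set of positive measure is enough, whatever the shape of $\Omega$. All three statements follow from an abstract criterion, Theorem~\ref{ThmMAIN}, which holds for any bounded symmetric damping operator and also covers strings with a potential. The optimal decay rate at high frequencies is found in Theorem~\ref{ThmRATE}.

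As in \cite{CLP1}, we correct the energy by an auxiliary functional, and we close the estimate by taking the coupling large. The new difficulty is that the coupling must remain bounded on frequency windows containing more and more modes. We overcome it by means of the paving theorem of Marcus, Spielman and Srivastava \cite{MSS}, along with an arithmetic device that keeps different paving classes out of resonance. Rotating a basis in which the damping has constant diagonal is the method of \cite{CDI,DF}, and mixing eigenfunctions within spectral windows is familiar from quantum ergodicity \cite{CG,ZEL}. The role of the mean of $a$ echoes the distribution of the eigenfrequencies of damped waves \cite{SJO}. At low frequencies we use Hao's theorem and the rank-two lifting of \cite{HAO}, which we carry across the negative directions of the stiffness.

We point out that our operator $G$ is nonlocal, and that the paving step is not explicit.

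\section{Functional Setting and Notation}

\noindent
Let $(H,\la\cdot,\cdot\ra,\|\cdot\|)$ be a real Hilbert space. Spaces and operators are complexified whenever needed. Let $A$ be a selfadjoint operator on $H$ with an orthonormal basis of eigenvectors $e_j$, and nonzero eigenvalues $\lambda_1\leq\lambda_2\leq\cdots\to\infty$, exactly $\kappa$ of which are negative. We set
$$s_j=|\lambda_j|^{1/2},\qquad \Lambda=|A|^{1/2},\qquad H^1=\dom(\Lambda),$$
and we write $\la Au,v\ra$ also for the associated form on $H^1$. The phase space is
$$\HH=H^1\times H,\qquad \|(u,v)\|_\HH^2=\|\Lambda u\|^2+\|v\|^2.$$
Our only further assumption on $A$ is the Weyl law
\begin{equation}
\label{weyl}
N(r):=\#\{j:\lambda_j\leq r^2\}=c_0r^d+O(r^{d-1})\quad\text{as }r\to\infty,
\end{equation}
for some $c_0>0$ and $d\geq1$. Note that $\sum_j s_j^{-2}<\infty$ if and only if $d<2$. The \emph{window}
$${\mathcal W}(r,L)=\{j:r^2<\lambda_j\leq(r+L)^2\}$$
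has cardinality $n(r,L)=N(r+L)-N(r)$. By \eqref{weyl}, there are $c_1,L_0>0$ such that, for every $L\geq L_0$ and all $r$ large (depending on $L$),
\begin{equation}
\label{count}
c_1Lr^{d-1}\leq n(r,L)\leq4c_1Lr^{d-1}.
\end{equation}

The damping is a bounded symmetric operator $D$ on $H$. With $a_j=\la De_j,e_j\ra$, we define the \emph{mean damping} and the \emph{weighted trace}
$$
\bar a=\limsup_{L\to\infty}\,\liminf_{r\to\infty}\frac1{n(r,L)}\sum_{j\in{\mathcal W}(r,L)}a_j,
\qquad
\h_\infty=\begin{dcases}\sum_j a_j/\lambda_j&\text{if }d<2,\\ +\infty&\text{if }d\geq2.\end{dcases}
$$
For a finite-dimensional subspace $Z\subset H^1$, we put
$$\f(Z)=\sum_i\frac{\la Dy_i,y_i\ra}{\|y_i\|^2}\qquad\text{and}\qquad
\h(Z)=\sum_i\frac{\la Dz_i,z_i\ra}{\la Az_i,z_i\ra},$$
where $y_i$ is any orthogonal basis of $Z$ and $z_i$ is any $A$-orthogonal one. The second definition requires $A$ to be nondegenerate on $Z$. These are the traces \eqref{twotraces} of the system constrained to $Z$. They are additive over orthogonal and $A$-orthogonal sums, respectively. We call $Z$ \emph{maximal negative} if $\dim Z=\kappa$ and $A$ is negative definite on $Z$.

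We will use twice the fact that a quadratic form on a finite-dimensional Euclidean space is constant on the vectors of a suitable orthonormal basis \cite{FIL}. The next lemma, which has no finite-dimensional analogue, says that potential energy can be added at no cost in terms of damping.

\begin{lemma}
\label{shadow}
Let $\kappa>0$, let $z_1,\dots,z_\kappa\in H^1$, and let $\Gamma$ be a positive semidefinite matrix such that ${\mathsf K}=\big(\la Az_i,z_k\ra+\Gamma_{ik}\big)$ is negative definite. Set ${\mathsf D}=\big(\la Dz_i,z_k\ra\big)$. Then there are maximal negative subspaces $Z_n$ with $\h(Z_n)\to\tr({\mathsf K}^{-1}{\mathsf D})$.
\end{lemma}

\begin{proof}
For $n\geq\kappa$, the vectors $e_n'=e_{n+1}/s_{n+1}$, $e_{n+1}',\dots$ are $A$-orthonormal. They tend to zero strongly in $H$ and weakly in $H^1$. Hence the matrices of $A$ and $D$ on the vectors
$$z_i+\sum_{l=1}^\kappa(\Gamma^{1/2})_{il}\,e'_{n+l},\qquad i=1,\dots,\kappa,$$
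converge to ${\mathsf K}$ and ${\mathsf D}$. For $n$ large, let $Z_n$ be their span.
\end{proof}

\section{The Solution Semigroup}

\noindent
Given a bounded skew-adjoint operator $G$ on $H$, we study the abstract equation
\begin{equation}
\label{main}
u_{tt}+Au+(D+G)u_t=0.
\end{equation}
Its generator on $\HH$ is $\A=\A_0+\B$, where
$$\A_0(u,v)=(v,-|A|u),\qquad \B(u,v)=\big(0,(|A|-A)u-(D+G)v\big).$$
Since $\A_0$ is skew-adjoint and $\B$ is bounded, $\A$ generates a strongly continuous group $S(t)$. The \emph{energy} and the \emph{quasienergy} of a solution are
$$\E=\frac12\big[\|\Lambda u\|^2+\|u_t\|^2\big]\qquad\text{and}\qquad{\mathsf W}=\frac12\big[\la Au,u\ra+\|u_t\|^2\big].$$
They coincide if $\kappa=0$. In all cases,
\begin{equation}
\label{EnEq}
\frac{d}{dt}{\mathsf W}+\la Du_t,u_t\ra=0,
\end{equation}
and $G$ does not appear in this identity.

\begin{definition}
The operator $G$ is a \emph{stabilizer} if $\E(t)\leq M\E(0)e^{-\omega t}$ for all solutions and all $t\geq0$, with constants $M,\omega>0$ independent of the solution. Equation~\eqref{main} is \emph{stabilizable} if it has a stabilizer.
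\end{definition}

If $G$ is a stabilizer, the operator $X=\int_0^\infty S(t)^*S(t)\,dt$ is bounded and selfadjoint. It is also coercive, because $\|S(t)z\|_\HH\geq e^{-\|\B\|t}\|z\|_\HH$. Moreover,
\begin{equation}
\label{lyap}
\la X\A z,z'\ra_\HH+\la Xz,\A z'\ra_\HH=-\la z,z'\ra_\HH,\qquad z,z'\in\dom(\A_0).
\end{equation}
The same is true for any bounded perturbation of $\A_0$ generating an exponentially stable semigroup.

\section{Obstructions to Stability}

\noindent
There are three obstructions. The first one comes from the high frequencies. Let $\Pi$ be the orthogonal projection of $\HH$ onto the span of the vectors $(e_j,0)$ and $(0,e_j)$ with $j\in{\mathcal W}(r,L)$.

\begin{lemma}
\label{LemmaTRACE}
Let $\B'$ be any bounded operator such that $\A_0+\B'$ generates an exponentially stable semigroup. Then there is $c>0$ such that
$$-\re\tr(\Pi\B'\Pi)\geq c\,n(r,L)$$
for all $L$ large and all $r$ large (depending on $L$).
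\end{lemma}

\begin{proof}
Let $X$ be as above, and set $Y=I+X\B'+\B'^*X$. By \eqref{lyap}, $X$ preserves $\dom(\A_0)$, and
\begin{equation}
\label{comm}
\A_0X-X\A_0=Y.
\end{equation}
Write $n=n(r,L)$. The range of $\Pi$ has an orthonormal basis of $2n$ eigenvectors $z$ of $\A_0$, with eigenvalues $\pm is_j$, and for these $(\A_0\mp is_j)Xz=Yz$. If $r+\sqrt L<s_j\leq r+L-\sqrt L$, it follows that
$$\|(I-\Pi)Xz\|_\HH\leq\|Y\|/\sqrt L.$$
By \eqref{count}, at most $8n/\sqrt L$ indices of the window violate this restriction. Thus the Hilbert-Schmidt norm satisfies
$$\|(I-\Pi)X\Pi\|_{\rm HS}^2\leq Cn/\sqrt L,$$
with $C$ independent of $r$ and $L$.

Let $X_\Pi=\Pi X\Pi$, acting on the range of $\Pi$. Since $\Pi$ commutes with $\A_0$, we may compress \eqref{comm}, multiply by $X_\Pi^{-1}$ and take the trace. The left-hand side gives zero, so
$$0=\tr X_\Pi^{-1}+2\re\tr(\Pi\B'\Pi)+2\re\tr\big(X_\Pi^{-1}\Pi X(I-\Pi)\B'\Pi\big).$$
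The first term is at least $2n/\|X\|$. By the Cauchy-Schwarz inequality and the coercivity of $X$, the last one is $O(nL^{-1/4})$. The claim follows.
\end{proof}

For $\B'=\B$ we have
\begin{equation}
\label{trB}
\tr(\Pi\B\Pi)=-\sum_{j\in{\mathcal W}(r,L)}a_j,
\end{equation}
and we obtain the following.

\begin{proposition}
\label{PropMEAN}
If \eqref{main} is stabilizable, then $\bar a>0$.
\end{proposition}

The second obstruction is Kelvin's parity condition.

\begin{proposition}
\label{PropEVEN}
If \eqref{main} is stabilizable, then $\kappa$ is even.
\end{proposition}

\begin{proof}
For $\tau\geq0$, the operator
$$T(\tau)=\sgn A+\Lambda^{-1}\big(\tau^2+\tau(D+G)\big)\Lambda^{-1}$$
is a compact perturbation of the identity on $H$. It is injective when $G$ is a stabilizer, since $T(\tau)x=0$ yields the solution $e^{\tau t}\Lambda^{-1}x$ of \eqref{main}. Hence its Leray-Schauder degree does not depend on $\tau$. At $\tau=0$ the degree is $(-1)^\kappa$. For $\tau$ large,
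$$\la T(\tau)x,x\ra\geq\|x\|^2+\big(\tau^2-\tau\|D\|-2|\lambda_1|\big)\|\Lambda^{-1}x\|^2\geq\|x\|^2.$$
So the segment from $T(\tau)$ to $I$ consists of injective operators, and the degree is $1$.
\end{proof}

The third obstruction contains both the second inequality in \eqref{twotraces} and the instability caused by a positive damping when $\kappa>0$.

\begin{proposition}
\label{PropH}
If \eqref{main} is stabilizable, then $\h_\infty>0$. If in addition $\kappa>0$, there is a maximal negative subspace $Z$ with $0<\h(Z)<\h_\infty$.
\end{proposition}

\begin{proof}
The inverse $R=\A^{-1}$ is given by
$$R(u,v)=\big(-A^{-1}(v+(D+G)u),u\big).$$
Let $Q(u,v)=((\sgn A)u,v)$ be the operator associated with $2{\mathsf W}$. From \eqref{lyap} and a direct computation, for real $z=(u,v)$,
\begin{equation}
\label{inverse}
XR+R^*X=-R^*R\qquad\text{and}\qquad\la Rz,Qz\ra_\HH=-\la Du,u\ra.
\end{equation}

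Suppose first that $d<2$. Then $R_0=\A_0^{-1}$ is Hilbert-Schmidt, while
$$T=R-R_0:(u,v)\mapsto\big((|A|^{-1}-A^{-1})v-A^{-1}(D+G)u,0\big)$$
is of trace class, with $\tr T=-\h_\infty$. By \eqref{inverse},
$$R_0X-XR_0=R^*R+XT+T^*X.$$
Let $\Pi_n$ be the projection onto the first $n$ modes, which commutes with $R_0$, and let $X_n=\Pi_nX\Pi_n$ on its range. As in Lemma~\ref{LemmaTRACE},
$$\tr\big(X_n^{-1}\Pi_n(R^*R+XT+T^*X)\big)=0.$$
The Galerkin approximations $X_n^{-1}\Pi_n$ are bounded and converge strongly to $X^{-1}$. Therefore
\begin{equation}
\label{hformula}
2\h_\infty=\tr(X^{-1}R^*R)=\sum_k\|R\zeta_k\|_\HH^2,
\end{equation}
for every basis $\zeta_k$ which is orthonormal for the product $\la X\cdot,\cdot\ra_\HH$. In particular, $\h_\infty>0$.

Now let $\kappa>0$ and $d\geq1$. The operator $X^{-1}Q$ is selfadjoint for the latter product, and its quadratic form has exactly $\kappa$ negative squares. Hence there are $X$-orthonormal real vectors $\zeta_i=(z_i,v_i)$ and numbers $\mu_i>0$ such that
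$$Q\zeta_i=-\mu_iX\zeta_i,\qquad i=1,\dots,\kappa.$$
This gives
$$\la Az_i,z_k\ra+\la v_i,v_k\ra=-\mu_i\delta_{ik},$$
and, by \eqref{inverse},
$$\la Dz_i,z_i\ra=\mu_i\la R\zeta_i,X\zeta_i\ra_\HH=-\frac{\mu_i}2\|R\zeta_i\|_\HH^2.$$
Lemma~\ref{shadow}, with $\Gamma_{ik}=\la v_i,v_k\ra$, provides maximal negative subspaces with
$$\h(Z_n)\to\frac12\sum_{i=1}^\kappa\|R\zeta_i\|_\HH^2.$$
Since $R$ is injective, this limit lies in $(0,\h_\infty)$. When $d<2$, the upper bound comes from \eqref{hformula}.
\end{proof}

\section{Exponential Stability}

\noindent
Our main result states that there are no other obstructions.

\begin{theorem}
\label{ThmMAIN}
Let $A$ satisfy \eqref{weyl}, and let $D$ be any bounded symmetric operator. Then \eqref{main} is stabilizable if and only if the following conditions hold:
\begin{itemize}
\item[(i)] $\bar a>0$;
\item[(ii)] $\kappa$ is even;
\item[(iii)] either $\kappa=0$ and $\h_\infty>0$, or $\kappa>0$ and $0<\h(Z)<\h_\infty$ for some maximal negative subspace $Z$.
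\end{itemize}
\end{theorem}

If $d\geq2$ and $\kappa=0$, only (i) is left. If $d\geq 2$ and $\kappa>0$, condition (iii) can be tested on a single vector.

\begin{proposition}
\label{PropPHI}
Let $d\geq2$ and $\kappa>0$. Then {\rm (iii)} holds if and only if there is $\phi\in H^1$ with $\la A\phi,\phi\ra<0$ and $\la D\phi,\phi\ra<0$.
\end{proposition}

\begin{proof}
If $\h(Z)>0$, one term of the defining sum is positive, and this gives $\phi$. Conversely, complete $z_1=\phi$ to an $A$-orthogonal basis $z_1,\dots,z_\kappa$ of a maximal negative subspace. Apply Lemma~\ref{shadow} with $\Gamma_{11}=\vartheta|\la A\phi,\phi\ra|$, where $\vartheta\in(0,1)$, and all other entries zero. The limit in the lemma is
$$\frac{\la D\phi,\phi\ra}{(1-\vartheta)\la A\phi,\phi\ra}+\sum_{i=2}^\kappa\frac{\la Dz_i,z_i\ra}{\la Az_i,z_i\ra},$$
which is positive for $\vartheta$ close to $1$.
\end{proof}

\section{Proof of Theorem~\ref{ThmMAIN}}
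\label{SecPROOF}

\noindent
Necessity is the content of Propositions~\ref{PropMEAN}--\ref{PropH}. We now assume (i)--(iii), and we fix numbers
\begin{equation}
\label{deltas}
0<\omega<\delta_1<\delta_2<\delta<\bar a.
\end{equation}
High and low frequencies will be stabilized separately, and then decoupled.

\subsection{The auxiliary functional}
The first lemma shows that the damping needs to be positive only on groups of modes with nearby frequencies.

\begin{lemma}
\label{LemmaF}
Given $\sigma>\omega/2$ and $b>0$, there exists $\ell>0$ with the following property. Let $\J$ be a skew-adjoint operator on a complex Hilbert space, with an orthonormal basis of eigenvectors, whose eigenvalues are written $i\nu$. Let $\K$ be skew-adjoint and $\DD$ selfadjoint, both of norm at most $b$. Assume that
\begin{equation}
\label{local}
\la\DD z,z\ra\geq\sigma\|z\|^2
\end{equation}
whenever $z$ is a finite sum of eigenvectors whose frequencies $\nu$ lie in an interval of length $\ell$. Then every solution of $z_t=(\J+\K-\DD)z$ satisfies
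$$\|z(t)\|^2\leq3\|z(0)\|^2e^{-\omega t}.$$
\end{lemma}

\begin{proof}
Fix a real even function $\gamma\in C_c^\infty(-\frac12,\frac12)$ with $\int\gamma^2=1$, and let
$$\varphi(t)=\frac1{2\pi}\Big|\int_\R\gamma(\xi)e^{-i\xi t}d\xi\Big|^2.$$
Then $\varphi\geq0$ is a Schwartz function of integral $1$, and
\begin{equation}
\label{fourier}
\int_\R\varphi(t)e^{i(\alpha-\beta)t}dt=\int_\R\gamma(\xi-\alpha)\gamma(\xi-\beta)\,d\xi,\qquad\alpha,\beta\in\R.
\end{equation}
Setting $\DD(t)=e^{-t\J}\DD e^{t\J}$, we define the selfadjoint operators
$$\overline\DD=\int_\R\varphi(t)\DD(t/\ell)\,dt\qquad\text{and}\qquad
\F=\int_\R\varphi(t)\int_0^{t/\ell}\DD(\tau)\,d\tau\,dt.$$
Let $z=\sum_kz_k$ be a finite sum of orthogonal eigenvectors with frequencies $\nu_k$, and put $z^\xi=\sum_k\gamma(\xi-\nu_k/\ell)z_k$. Each $z^\xi$ satisfies \eqref{local}. So \eqref{fourier} gives
$$\la\overline\DD z,z\ra=\int_\R\la\DD z^\xi,z^\xi\ra\,d\xi\geq\sigma\int_\R\|z^\xi\|^2d\xi=\sigma\|z\|^2,$$
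and by density $\overline\DD\geq\sigma$. Besides,
$$\|\F\|\leq\varepsilon:=\frac b\ell\int_\R|t|\varphi(t)\,dt.$$
For $z\in\dom(\J)$ we have $\frac d{d\tau}\la\DD(\tau)z,z\ra=2\re\la\DD(\tau)z,\J z\ra$, whence
$$2\re\la\F z,\J z\ra=\la\overline\DD z,z\ra-\la\DD z,z\ra.$$
Consequently, along regular solutions, the functional
$${\mathsf L}=\frac12\|z\|^2-\la\F z,z\ra$$
fulfills
$$\frac d{dt}{\mathsf L}=-\la\overline\DD z,z\ra-2\re\la\F z,(\K-\DD)z\ra\leq-(\sigma-4b\varepsilon)\|z\|^2.$$
Choose $\ell$ so large that $\varepsilon\leq\frac14$ and $\sigma-4b\varepsilon\geq\omega(\frac12+\varepsilon)$. Then
$$\frac14\|z\|^2\leq{\mathsf L}\leq\frac34\|z\|^2\qquad\text{and}\qquad\frac d{dt}{\mathsf L}+\omega{\mathsf L}\leq0.$$
The Gronwall lemma and a density argument finish the proof.
\end{proof}

\subsection{Two combinatorial tools}
The first one is the solution of the paving problem \cite{MSS}.

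\begin{theorem}[Marcus, Spielman, Srivastava]
\label{ThmMSS}
For every $\varepsilon>0$ there is an integer $m$ with the following property. For any Hermitian matrix $T$ with zero diagonal, the indices can be partitioned into $m$ classes so that the $m$ corresponding principal submatrices have norm at most $\varepsilon\|T\|$.
\end{theorem}

Since $m$ does not depend on the size of $T$, a diagonal argument extends the statement to bounded operators on $\ell^2({\mathbb N})$.

A real skew-adjoint $G$ cannot move one frequency at a time. It splits a double frequency into two, which travel in opposite directions. The second tool allows us to steer both.

\begin{lemma}
\label{LemmaCOL}
For every $m\geq1$ there are an integer $P\geq1$ and a map $\chi:\Z\to\{\pm1,\dots,\pm m\}$ with the following property. For every $k\in\Z$ and $c\in\{1,\dots,m\}$, there exist $p,p'\in\Z$ such that
$$p+p'=k,\qquad|p-p'|\leq P,\qquad\chi(p)=c,\qquad\chi(p')=-c.$$
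\end{lemma}

\begin{proof}
Let $P$ be odd, and assign to the elements of $\Z/P\Z$ independent uniform colours in $\{\pm1,\dots,\pm m\}$. For each residue $k$, there are $(P-1)/2$ disjoint pairs of distinct residues with sum $k$. Each pair carries the colours $\{c,-c\}$ with probability $1/(2m^2)$. The probability that some $(k,c)$ has no such pair is at most
$$mP\Big(1-\frac1{2m^2}\Big)^{(P-1)/2},$$
which is less than $1$ for $P$ large. Extend a successful colouring periodically to $\Z$. Replacing $(p,p')$ by $(p\pm P,p'\mp P)$ repeatedly, we reach $|p-p'|\leq P$.
\end{proof}

\subsection{Splitting into blocks}
By \eqref{count} and the definition of $\bar a$, we can fix $L\geq L_0$ such that, for all $r$ large,
$$n(r,L)\geq2\qquad\text{and}\qquad\sum_{j\in{\mathcal W}(r,L)}(a_j-\delta)\geq4\|D\|.$$
Let $n_k$ be the largest even integer not exceeding $N(kL)$, and define
$$I_k=\{n_{k-1}+1,\dots,n_k\},\qquad V_k=\spn\{e_1,\dots,e_{n_k}\}.$$
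For $k$ large, the block $I_k$ is obtained from ${\mathcal W}((k-1)L,L)$ by removing at most one index, and adding at most one index from the preceding window. Since $|a_j-\delta|\leq2\|D\|$, there is $k_0$ such that, for $k>k_0$, the cardinality $|I_k|$ is even and positive, and
\begin{equation}
\label{blocks}
\sum_{j\in I_k}a_j\geq\delta|I_k|,\qquad \lambda_j>0\quad\text{and}\quad|s_j-kL|\leq2L\quad\text{for }j\in I_k.
\end{equation}
We claim that
\begin{equation}
\label{limits}
\f(V_k)\to+\infty\qquad\text{and}\qquad\h(V_k)\to\h_\infty.
\end{equation}
Only the second limit for $d\geq2$ needs a comment. By \eqref{blocks},
$$\sum_{j\in I_k}\frac{a_j}{\lambda_j}\geq|I_k|\Big(\frac\delta{k^2L^2}-O(k^{-3})\Big).$$
As $|I_k|$ is bounded below by a positive multiple of $k^{d-1}$, the sum over $k$ diverges.

\subsection{High frequencies}
Given a closed subspace $V$, the equation \emph{constrained to $V$} is \eqref{main} with $A$ and $D$ replaced by their compressions to $V$, and with $G$ a skew-adjoint operator on $V$.

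\begin{proposition}
\label{PropHIGH}
For all $k$ large, the equation constrained to $V_k^\perp$ has a stabilizer $G_+$ for which $\E(t)\leq3\E(0)e^{-\omega t}$.
\end{proposition}

\begin{proof}
We proceed in four steps.

\smallskip
\noindent{\it Step 1. Paving.}
In the span of each block $I_l$ with $l>k_0$, choose a real orthonormal basis on which the form of $D$ is constant. By \eqref{blocks}, the constant is at least $\delta$. Group the basis vectors into pairs $(x,x')$, and form the complex vectors $(x+ix')/\sqrt2$. Listing these for all blocks, we obtain a sequence $\phi_j$ such that the $\phi_j$ and their conjugates $\bar\phi_j$ are an orthonormal basis of the complexification of $V_{k_0}^\perp$. Moreover,
$$\la D\phi_j,\phi_j\ra\geq\delta.$$
The off-diagonal part of the Hermitian matrix $\big(\la D\phi_i,\phi_j\ra\big)$ has norm at most $2\|D\|$. Apply Theorem~\ref{ThmMSS} to it, with $\varepsilon=(\delta-\delta_2)/(2\|D\|)$. We get an integer $m$ and classes $c_j\in\{1,\dots,m\}$ such that, for every $c$,
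\begin{equation}
\label{paved}
\la Dv,v\ra\geq\delta_2\|v\|^2\quad\text{if }v\in\spn\{\phi_j:c_j=c\}\text{ or }v\in\spn\{\bar\phi_j:c_j=c\}.
\end{equation}
The second case follows from the first, because $D$ is real.

\smallskip
\noindent{\it Step 2. The coupling.}
Let $\ell$ be given by Lemma~\ref{LemmaF} for $\sigma=\delta_1/2$ and $b=\max\{\|D\|,2L\}$, and fix the coupling strength
$$\eta=4\ell.$$
Put $r_j=lL$ if $\phi_j$ comes from the block $I_l$. With $P$ and $\chi$ as in Lemma~\ref{LemmaCOL}, choose integers $p_j,p_j'$ such that $p_j+p_j'$ is a nearest integer to $2r_j/\eta$, and
$$|p_j-p'_j|\leq P,\qquad\chi(p_j)=c_j,\qquad\chi(p_j')=-c_j.$$
Setting $g_j=\eta(p_j-p_j')$, we have $|g_j|\leq\eta P$, along with
\begin{equation}
\label{near}
\Big|r_j+\frac{g_j}2-\eta p_j\Big|\leq\frac\eta4\qquad\text{and}\qquad\Big|r_j-\frac{g_j}2-\eta p_j'\Big|\leq\frac\eta4.
\end{equation}
For $k\geq k_0$, define on $V_k^\perp$
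$$G_+\phi_j=-ig_j\phi_j,\qquad G_+\bar\phi_j=ig_j\bar\phi_j.$$
This operator is real, skew-adjoint and of norm at most $\eta P$. Note that $\eta$ and $P$ do not depend on $k$.

\smallskip
\noindent{\it Step 3. The new frequencies.}
Let $\widetilde\Lambda$ act as $lL$ on the span of $I_l$. By \eqref{blocks}, $\|\Lambda-\widetilde\Lambda\|\leq2L$ on $V_k^\perp$. In the variable $z=(y,v)=(\Lambda u,u_t)$, the constrained equation reads $z_t=(\J+\K-\DD)z$, where
\begin{align*}
\J(y,v)&=(\widetilde\Lambda v,-\widetilde\Lambda y-G_+v),\\
\K(y,v)&=\big((\Lambda-\widetilde\Lambda)v,-(\Lambda-\widetilde\Lambda)y\big),\\
\DD(y,v)&=(0,D_+v),
\end{align*}
and $D_+$ is the compression of $D$. Both $\K$ and $\DD$ have norm at most $b$. The operator $\J$ is skew-adjoint, and it has the eigenvectors
$$\big(r_j\phi_j,\,i\nu_j\phi_j\big)\qquad\text{and}\qquad\big(r_j\bar\phi_j,\,i\nu'_j\bar\phi_j\big),$$
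with the positive frequencies
$$\nu_j=\sqrt{r_j^2+g_j^2/4}+\frac{g_j}2\qquad\text{and}\qquad\nu_j'=\sqrt{r_j^2+g_j^2/4}-\frac{g_j}2.$$
Together with their conjugates, which have frequencies $-\nu_j$ and $-\nu_j'$, they form an orthogonal basis. On $V_k^\perp$ we have $r_j>kL$, while the $g_j$ are bounded. Hence, for all $k$ large:
\begin{itemize}
\item[$\diamond$] $p_j,p_j'>0$ and, by \eqref{near}, $|\nu_j-\eta p_j|\leq\eta/3$ and $|\nu_j'-\eta p_j'|\leq\eta/3$;
\item[$\diamond$] every one of these eigenvectors $z=(y,v)$ satisfies $\|v\|^2\geq\frac{\delta_1}{2\delta_2}\|z\|^2$, since the ratio $\|v\|^2/\|z\|^2$ tends to $\frac12$ as $r_j\to\infty$.
\end{itemize}

\smallskip
\noindent{\it Step 4. Verification of \eqref{local}.}
All the frequencies lie in the cells $[\eta p-\frac\eta3,\eta p+\frac\eta3]$, with $p\in\Z\setminus\{0\}$. An interval of length $\ell=\eta/4$ meets at most one cell. Up to conjugation, we may suppose that this cell has index $p>0$.

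If $\chi(p)=c>0$, the cell contains no $\nu_j'$, because $\chi(p_j')<0$, and it contains only those $\nu_j$ with $p_j=p$, for which $c_j=c$. If instead $\chi(p)=-c<0$, it contains only frequencies $\nu_j'$ with $c_j=c$. Let $z=(y,v)$ be a finite sum of the corresponding eigenvectors. In both cases, $v$ belongs to one of the spaces in \eqref{paved}, and the second components of the summands are mutually orthogonal. Therefore
$$\la\DD z,z\ra=\la Dv,v\ra\geq\delta_2\|v\|^2\geq\frac{\delta_1}2\|z\|^2.$$
Since $\|z\|^2=2\E$, Lemma~\ref{LemmaF} gives the conclusion.
\end{proof}

\subsection{Low frequencies}
For brevity, a finite-dimensional subspace of $H^1$ is called stabilizable if the equation constrained to it is. The zero subspace counts as stabilizable. The next lemma is the lifting step of \cite{HAO}, in a form that allows $A$ to be indefinite.

\begin{lemma}
\label{LemmaLIFT}
Let $W\subset V$ be finite-dimensional subspaces of $H^1$, with $W$ of codimension $2$ in $V$. Assume that $A$ is nondegenerate on $W$, and definite (of either sign) on the $A$-orthogonal complement of $W$ in $V$. If $W$ is stabilizable and
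$$\f(V)>\f(W),\qquad\h(V)>\h(W),$$
then $V$ is stabilizable.
\end{lemma}

\begin{proof}
Take an orthonormal basis of $V$ whose last $n-2$ vectors span $W$. Let $K$ and $D$ denote the matrices of the two forms, and $K_W$ the block of $K$ relative to $W$. By assumption, $\det K/\det K_W>0$. Let $G_0$ be a stabilizer for $W$, extended by zero, and let $J$ have entries $J_{12}=-J_{21}=1$ and zero elsewhere. Put
$$T(z)=z^2I+z(D+G_0)+K.$$
The characteristic polynomial associated with $G_0+\eta J$ is
$$p_\eta(z)=\det\big(T(z)+\eta zJ\big)=\det T(z)+\eta z\,p_*(z)+\eta^2z^2p_W(z).$$
Here $p_W$ is the characteristic polynomial on $W$, whose roots have negative real parts, and $p_*=\tr(J\adj T)$. As $I$ and $K$ are symmetric, $\deg p_*\leq2n-3$ and $p_*(0)=0$. So, as $\eta\to+\infty$, locally uniformly in $z$,
\begin{align*}
\eta^{-2}p_\eta(z)&\to z^2p_W(z),\\
\eta^{-2n}p_\eta(\eta z)&\to z^{2n-2}(z^2+1),\\
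p_\eta(z/\eta)&\to\det K+z^2\det K_W.
\end{align*}
Accordingly, $2n-4$ roots of $p_\eta$ converge to those of $p_W$. The remaining four are two pairs of nonreal conjugate roots, say $z_1,\bar z_1\to\infty$ and $z_2,\bar z_2\to0$. The sum of all roots of $p_\eta$ is $-\f(V)$, and the sum of their reciprocals is $-\h(V)$. The analogous formulas hold for $p_W$. Subtracting,
$$2\re z_1\to\f(W)-\f(V)<0\qquad\text{and}\qquad2\re\frac1{z_2}\to\h(W)-\h(V)<0.$$
Thus all roots have negative real parts for $\eta$ large.
\end{proof}

We also need the sufficiency of \eqref{twotraces}. A short proof is included in the Appendix.

\begin{theorem}[Hao \cite{HAO}]
\label{ThmHAO}
If $A$ is positive definite on the finite-dimensional subspace $V$, with $\f(V)>0$ and $\h(V)>0$, then $V$ is stabilizable.
\end{theorem}

\begin{proposition}
\label{PropLOW}
For all $k$ large, $V_k$ is stabilizable.
\end{proposition}

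\begin{proof}
If $\kappa=0$, this follows from (iii), \eqref{limits} and Theorem~\ref{ThmHAO}.

Let $\kappa>0$, and take $Z$ as in (iii). Using the scalar product $-\la A\cdot,\cdot\ra$ on $Z$, we find an $A$-orthogonal basis $z_1,\dots,z_\kappa$ for which all terms of the sum $\h(Z)$ are equal. Setting $Z_i=\spn\{z_1,\dots,z_i\}$ and $Z_0=\{0\}$, we have that $Z_\kappa$ is maximal negative, and
\begin{equation}
\label{hflag}
0<\h(Z_1)<\dots<\h(Z_\kappa)<\h_\infty.
\end{equation}
These properties persist under small perturbations of the $z_i$ in $H^1$. So we may assume that each $z_i$ is a finite combination of the $e_j$.

We now perturb once more, in order to control $\f$ as well. By \eqref{blocks}, there are infinitely many $j$ with $a_j\geq\delta$. Choose distinct such indices $j_1,\dots,j_\kappa$, and replace $z_i$ by
$$z_i+s_{j_i}^{-3/2}e_{j_i}.$$
As the indices tend to infinity, the added term tends to zero in $H^1$, whereas its image under $A$ is $s_{j_i}^{1/2}e_{j_i}$. Hence, for the new vectors,
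$$\frac{Az_i}{\|Az_i\|}-e_{j_i}\to0\quad\text{in }H,\qquad\text{and so}\qquad\f(AZ_i)-\sum_{l\leq i}a_{j_l}\to0.$$
We can therefore fix the indices so that \eqref{hflag} still holds, together with
\begin{equation}
\label{fflag}
0<\f(AZ_1)<\dots<\f(AZ_\kappa).
\end{equation}

For $k$ large, $V_k$ contains $Z_\kappa$ and $AZ_\kappa$. Let $W_i$ be the orthogonal complement of $AZ_i$ in $V_k$, which is also the $A$-orthogonal complement of $Z_i$ in $V_k$. Then
$$\f(W_i)=\f(V_k)-\f(AZ_i)\qquad\text{and}\qquad\h(W_i)=\h(V_k)-\h(Z_i).$$
The form of $A$ is positive definite on $W_\kappa$. By \eqref{limits} and \eqref{hflag}, both $\f(W_\kappa)$ and $\h(W_\kappa)$ are positive for $k$ large. Thus $W_\kappa$ is stabilizable, by Theorem~\ref{ThmHAO}. Since $\kappa$ is even, we can consider the chain
$$W_\kappa\subset W_{\kappa-2}\subset\dots\subset W_0=V_k.$$
Both traces strictly increase along it, by \eqref{hflag} and \eqref{fflag}. The $A$-orthogonal complement of $W_{i+2}$ in $W_i$ lies in $Z_\kappa$, where $A$ is negative definite. So Lemma~\ref{LemmaLIFT} applies at each step.
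\end{proof}

\subsection{Conclusion of the proof}
Fix $k$ for which Propositions~\ref{PropHIGH} and~\ref{PropLOW} both apply, and let $G_-$ be a stabilizer on $V_k$. With respect to the decomposition $H=V_k\oplus V_k^\perp$, which reduces $A$, write
$$D=\begin{pmatrix}D_-&B\\B^*&D_+\end{pmatrix}\qquad\text{and define}\qquad G=\begin{pmatrix}G_-&B\\-B^*&G_+\end{pmatrix}.$$
Then $G$ is bounded and skew-adjoint, and \eqref{main} takes the triangular form
\begin{equation}
\label{triangular}
\begin{cases}
u^-_{tt}+Au^-+(D_-+G_-)u^-_t=-2Bu_t^+,\\
\noalign{\vskip1mm}
u^+_{tt}+Au^++(D_++G_+)u^+_t=0.
\end{cases}
\end{equation}
The second equation is exponentially stable. The first one is an exponentially stable system of ODEs with an exponentially decaying source. By the Duhamel formula, $G$ is a stabilizer.
\qed

\section{Optimal Decay Rate}

\noindent
The construction also yields the best possible decay, once finitely many modes are disregarded. Let $\|\cdot\|_{\rm e}$ denote the distance from the compact operators.

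\begin{definition}
The \emph{essential decay rate} of the energy is
$$\omega_{\rm e}(G)=\sup\big\{\omega\in\R:\,\|S(t)\|_{\rm e}^2\leq Me^{-\omega t}\text{ for some $M$ and all }t\geq0\big\}.$$
\end{definition}

\begin{theorem}
\label{ThmRATE}
If \eqref{main} is stabilizable, then the supremum of $\omega_{\rm e}(G)$ over all stabilizers equals $\bar a$.
\end{theorem}

\begin{proof}
By \eqref{triangular}, the semigroup constructed in Section~\ref{SecPROOF} differs from that of Proposition~\ref{PropHIGH} (extended by zero) by operators of finite rank. Hence $\omega_{\rm e}(G)\geq\omega$, and $\omega\in(0,\bar a)$ is arbitrary in \eqref{deltas}.

Conversely, let $G$ be given and let $\omega<\omega_{\rm e}(G)$. The semigroup $e^{\omega t/2}S(t)$ is quasicompact. So there is a bounded projection $\Theta$ of finite rank, commuting with it, such that $e^{\omega t/2}S(t)(I-\Theta)$ decays exponentially in norm \cite[Section V.3]{EN}. For $\tau>0$ large, Lemma~\ref{LemmaTRACE} then applies to
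$$\B'=\B+\frac\omega2I-\tau\Theta.$$
Since $\tr(\Pi\Theta\Pi)\to0$ as $r\to\infty$, and $\Pi$ has rank $2n(r,L)$, we infer from \eqref{trB} that $\bar a-\omega>0$.
\end{proof}

\begin{remark}
In particular, the energy of \eqref{main} never decays uniformly at a rate larger than $\bar a$. We do not determine the best rate for the full energy, which also involves the low modes.
\end{remark}

\section{The Wave Equation}

\noindent
We return to \eqref{wave}. Here $H=L^2(\Omega)$, $A=-\Delta+q$ with Dirichlet boundary conditions, $H^1=H^1_0(\Omega)$, and $D$ is the multiplication by $a$. Let $c_d$ be $(2\pi)^{-d}$ times the volume of the unit ball. We rely on two classical asymptotic formulas:
\begin{align}
\label{W1}
N(r)&=c_d|\Omega|r^d+O(r^{d-1}),\\
\label{W2}
\sum_{\lambda_j\leq r^2}e_j(x)^2&=c_dr^d+O(r^{d-1}),\quad\text{uniformly on compact subsets of }\Omega.
\end{align}
The first is due to Seeley \cite{SEE} and Pham The Lai \cite{PHA} for $q=0$, and it is not affected by a bounded potential, thanks to the min-max principle. The second is due to H\"ormander \cite{HOR}. In particular, \eqref{weyl} holds.

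\begin{lemma}
\label{LemmaMEAN}
For every $a\in L^\infty(\Omega)$, we have $\bar a=|\Omega|^{-1}\int_\Omega a\,dx$.
\end{lemma}

\begin{proof}
The average of the $a_j$ over ${\mathcal W}(r,L)$ equals $\int_\Omega a\rho\,dx$, where
$$\rho=\frac1{n(r,L)}\sum_{j\in{\mathcal W}(r,L)}e_j^2$$
is a probability density. Let $\Omega'\subset\Omega$ be compact. By \eqref{W1}, \eqref{W2} and \eqref{count}, there is $C$, depending on $\Omega'$ but not on $L\geq L_0$, such that $\big|\rho-|\Omega|^{-1}\big|\leq C/L$ on $\Omega'$ for all $r$ large. Since $\rho$ and $|\Omega|^{-1}$ have the same integral,
$$\big\|\rho-|\Omega|^{-1}\big\|_{L^1}=2\int_\Omega\big(|\Omega|^{-1}-\rho\big)_+dx\leq\frac{2|\Omega\setminus\Omega'|}{|\Omega|}+\frac{2C|\Omega|}L.$$
Let first $r\to\infty$, then $L\to\infty$, and finally let $\Omega'$ exhaust $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmWAVE}]
Parts (a) and (b) follow from Theorem~\ref{ThmMAIN}, Proposition~\ref{PropPHI} and Lemma~\ref{LemmaMEAN}. If $d=1$, then
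$$\h_\infty=\int_\Omega a(x)\sum_j\frac{e_j(x)^2}{\lambda_j}\,dx=\int_\Omega a(x)\,{\mathcal G}(x,x)\,dx,$$
where ${\mathcal G}$ is the Green function of $A$. For $\Omega=(0,1)$ and $q=0$, we have $\kappa=0$ and ${\mathcal G}(x,x)=x(1-x)$. This gives (c).
\end{proof}

\begin{remark}
On $(0,1)$ with $q=0$, the damping $a(x)=1+\beta\cos2\pi x$ has mean $1$ and
$$\h_\infty=\frac16-\frac\beta{2\pi^2}.$$
So the string is stabilizable exactly when $\beta<\pi^2/3$. For $d\geq2$ and $q=0$ there is no such threshold: a damping of positive mean remains sufficient after adding any bounded function of zero mean, however large.
\end{remark}

\section*{Appendix:\\ The Finite-Dimensional Criterion}

\noindent
To keep the paper self-contained, we prove Hao's Theorem~\ref{ThmHAO}. As in \cite{HAO}, the argument combines compression and lifting.

Let $V$ be a space of dimension $n$ with two positive definite quadratic forms $M$ and $K$. For a quadratic form $D$, let $\f$ and $\h$ denote the traces of $D$ on subspaces, relative to $M$ and $K$.

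\medskip
\noindent{\bf Claim.} \emph{If $\f(V)=0$ and $\h(V)\geq0$, there is a hyperplane $W$ with $\f(W)=0$ and $0\leq\h(W)\leq\h(V)$.}

\medskip
\noindent
Choose a basis $b_1,\dots,b_n$ in which $M=I$ and $K^{-1}={\rm diag}(k_1,\dots,k_n)$, and put $d_i=D(b_i)$. Then $\sum d_i=0$ and $\h(V)=\sum k_id_i$. For $W=x^\perp$,
$$\f(V)-\f(W)=\frac{D(x)}{|x|^2}\qquad\text{and}\qquad\h(V)-\h(W)=\psi(x):=\frac{D(K^{-1}x)}{\sum k_ix_i^2}.$$
We must find $x\neq0$ with $D(x)=0$ and $0\leq\psi(x)\leq\h(V)$. If some $d_i$ vanishes, take $x=b_i$.

Otherwise, call $(i,j)$ a \emph{pair} if $d_i>0>d_j$, and let $\Sigma>0$ be the sum of the positive $d_i$. Then
$$\Sigma\,\h(V)=\sum_{\text{pairs}}d_i|d_j|(k_i-k_j).$$
For each pair, $D$ has a nontrivial zero $x$ in the span of $b_i$ and $b_j$. Subtracting $k_ik_jD(x)=0$ from the numerator of $\psi(x)$, we find
$$\psi(x)=(k_i-k_j)\,\frac{k_id_ix_i^2+k_j|d_j|x_j^2}{k_ix_i^2+k_jx_j^2},$$
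and the last fraction lies in $(0,\Sigma]$. Take the pair minimizing $k_i-k_j$. If the minimum is nonnegative, then
$$0\leq\psi(x)\leq(k_i-k_j)\Sigma\leq\h(V),$$
as required. If it is negative, the inequality $\h(V)\geq0$ forces $k_i>k_j$ for another pair. Then $n\geq3$, and $\psi$ takes both signs on the projective quadric $\{D=0\}$. This quadric is connected. Indeed, if $D$ is degenerate, each of its points is joined to a fixed point of the kernel by a line in the quadric. If $D$ is nondegenerate with signature $(p,p')$, say with $p\geq2$, the quadric is $({\mathbb S}^{p-1}\times{\mathbb S}^{p'-1})/\pm$. Hence $\psi$ vanishes somewhere on it, and the claim is proved.

\medskip
Now let $M$ and $K$ be the forms $\|u\|^2$ and $\la Au,u\ra$, and assume that $\f(V)>0$ and $\h(V)>0$. For a suitable $\varepsilon>0$, both traces of $D-\varepsilon M$ on $V$ are nonnegative, and one of them is zero. Applying the claim repeatedly, possibly with $M$ and $K$ exchanged, we obtain subspaces
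$$\{0\}=U_0\subset U_1\subset\dots\subset U_n=V,\qquad\dim U_i=i,$$
along which both traces of $D-\varepsilon M$ are nondecreasing. Those of $\varepsilon M$ are strictly increasing, and hence so are those of $D$. The space $U_0$ is stabilizable by convention, and $U_1$ carries a single oscillator with positive damping. Starting from $U_0$ or $U_1$, according to the parity of $n$, Lemma~\ref{LemmaLIFT} shows that $V$ is stabilizable.
\qed

\begin{thebibliography}{00}

\bibitem{BLR} C. Bardos, G. Lebeau, J. Rauch, {\it Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary}, SIAM J. Control Optim. {\bf 30} (1992), 1024--1065.

\bibitem{BR} A. Benaddi, B. Rao, {\it Energy decay rate of wave equations with indefinite damping}, J. Differential Equations {\bf 161} (2000), 337--357.

\bibitem{CG} S. Chatterjee, J. Galkowski, {\it Arbitrarily small perturbations of Dirichlet Laplacians are quantum unique ergodic}, arXiv:1603.00597.

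\bibitem{CFNS} G. Chen, S.A. Fulling, F.J. Narcowich, S. Sun, {\it Exponential decay of energy of evolution equations with locally distributed damping}, SIAM J. Appl. Math. {\bf 51} (1991), 266--301.

\bibitem{CLW} M. Cheng, Z. Lin, Y. Wang, {\it Secular instability and the turning-point principle for rigidly rotating viscous stars}, arXiv:2609.10098.

\bibitem{CHE} N.G. Chetayev, {\it The stability of motion}, Pergamon Press, New York, 1961.

\bibitem{CLP1} M. Conti, L. Liverani, V. Pata, {\it The MGT-Fourier model in the supercritical case}, arXiv:2106.12402.

\bibitem{CLP2} M. Conti, L. Liverani, V. Pata, {\it A note on the energy transfer in coupled differential systems}, Commun. Pure Appl. Anal. {\bf 20} (2021).

\bibitem{CDI} H. Crauel, T. Damm, A. Ilchmann, {\it Stabilization of linear systems by rotation}, J. Differential Equations {\bf 234} (2007), 412--438.

\bibitem{DF} T. Damm, H. Fa\ss bender, {\it Simultaneous hollowisation, joint numerical range, and stabilization by noise}, arXiv:1910.08813.

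\bibitem{DH} T. Damm, J. Homeyer, {\it On indefinite damping and gyroscopic stabilization}, Proceedings of the 18th IFAC World Congress, Milano, 2011, 7589--7593.

\bibitem{EN} K.-J. Engel, R. Nagel, {\it One-parameter semigroups for linear evolution equations}, Springer-Verlag, New York, 2000.

\bibitem{FIL} P.A. Fillmore, {\it On similarity and the diagonal of a matrix}, Amer. Math. Monthly {\bf 76} (1969), 167--169.

\bibitem{FRE} P. Freitas, {\it On some eigenvalue problems related to the wave equation with indefinite damping}, J. Differential Equations {\bf 127} (1996), 320--335.

\bibitem{FZ} P. Freitas, E. Zuazua, {\it Stability results for the wave equation with indefinite damping}, J. Differential Equations {\bf 132} (1996), 338--352.

\bibitem{HAO} Z. Hao, {\it A two-trace criterion for gyroscopic stabilization: orthogonal compression and uniform decay margins}, arXiv:2612.08600.

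\bibitem{HOM} J. Homeyer, {\it On gyroscopic stabilization}, Dissertation, Technische Universit\"at Kaiserslautern, 2012.

\bibitem{HOR} L. H\"ormander, {\it The spectral function of an elliptic operator}, Acta Math. {\bf 121} (1968), 193--218.

\bibitem{KM} W. Kliem, P.C. M\"uller, {\it Gyroscopic stabilization of indefinite damped systems}, Report, GAMM Annual Meeting, Prague, 1996.

\bibitem{KP} W. Kliem, C. Pommer, {\it Indefinite damping in mechanical systems and gyroscopic stabilization}, Z. Angew. Math. Phys. {\bf 60} (2009), 785--795.

\bibitem{MSS} A.W. Marcus, D.A. Spielman, N. Srivastava, {\it Interlacing families II: Mixed characteristic polynomials and the Kadison-Singer problem}, Ann. of Math. {\bf 182} (2015), 327--350.

\bibitem{PHA} Pham The Lai, {\it Meilleures estimations asymptotiques des restes de la fonction spectrale et des valeurs propres relatifs au laplacien}, Math. Scand. {\bf 48} (1981), 5--38.

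\bibitem{RT} J. Rauch, M. Taylor, {\it Exponential decay of solutions to hyperbolic equations in bounded domains}, Indiana Univ. Math. J. {\bf 24} (1974), 79--86.

\bibitem{SEE} R. Seeley, {\it An estimate near the boundary for the spectral function of the Laplace operator}, Amer. J. Math. {\bf 102} (1980), 869--902.

\bibitem{SJO} J. Sj\"ostrand, {\it Asymptotic distribution of eigenfrequencies for damped wave equations}, Publ. Res. Inst. Math. Sci. {\bf 36} (2000), 573--611.

\bibitem{UDW} F.E. Udwadia, {\it Exponential stability of gyroscopically stabilized multi-degree-of-freedom unstable potential systems using linear damping}, AIAA J., doi:10.2514/1.J059434.

\bibitem{ZEL} S. Zelditch, {\it Quantum ergodicity on the sphere}, Comm. Math. Phys. {\bf 146} (1992), 61--71.

\end{thebibliography}
\end{document}
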